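\documentclass[a4paper,twoside,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{definition}{\par\medskip\noindent{\bf Definition.} }{\par\medskip}
\newenvironment{proof}[1][Proof]{\par\medskip\noindent{\bf #1.} }{\hfill$\Box$\par\medskip}
\newcommand{\loss}{\mathrm{loss}}
\newcommand{\inp}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\one}{\mathbf{1}}

\title{Lempel-Ziv is Within a Factor Two of Pushdown Compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Albert, Mayordomo, Moser and Perifel \cite{AMMP08} proved that the
Lempel-Ziv algorithm LZ78 and information-lossless pushdown compressors are
incomparable on infinite sequences. In one direction their compression ratios
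are $0$ and $1$. In the other, a pushdown ratio of at most $1/2$ is set against
a Lempel-Ziv ratio close to $1$. We show that this asymmetry is unavoidable. On
every word, and up to a sublinear term, the output of Lempel-Ziv is at most
twice as long as that of any lossless pushdown transducer, even a
nondeterministic one.

We then determine exactly which values the Lempel-Ziv, pushdown and
finite-state ratios of a sequence can take together. In particular, over every
alphabet there is a normal sequence with Lempel-Ziv ratio exactly $1$ and
pushdown ratio exactly $1/2$, and this is optimal. We also prove that
endmarkers do not change the pushdown compression ratio, and that this ratio
equals pushdown dimension. These results answer two questions from
\cite{AMMP08}, and the question of Doty and Nichols \cite{DN07} of whether
pushdown dimension can be less than half of finite-state dimension.
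\end{abstract}

\section*{Keywords}
Lempel-Ziv algorithm, pushdown compression, finite-state compression, pushdown
dimension, normal sequence.

\section{Introduction}

Ziv and Lempel \cite{ZL78} showed that no finite-state compressor achieves a
better asymptotic ratio than their algorithm on any sequence. It is natural to
ask how much of this guarantee survives when the competitor has a stack, as
syntax directed compressors for XML do.

Albert, Mayordomo, Moser and Perifel \cite{AMMP08} formalized pushdown
compressors and proved them incomparable with Lempel-Ziv. They built a sequence
with Lempel-Ziv ratio $0$ and pushdown ratio $1$ and, for each $m$, a sequence
with Lempel-Ziv ratio above $1-1/m$ and pushdown ratio at most $1/2$ (see also
\cite{AMM17}). Mayordomo, Moser and Perifel \cite{MMP11} strengthened the first
separation for compressors with endmarkers and boundedly many $\lambda$-rules
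per symbol, and obtained the second with a compressor that has a pushdown
inverse. These results leave open whether a stack can bring the ratio below
$1/2$, or even down to $0$, on a sequence that Lempel-Ziv does not compress.

The same constant appears in the theory of dimension. For each rational
$0<d<1$, Doty and Nichols \cite{DN07} gave a sequence of finite-state dimension
$d$ and pushdown dimension at most $d/2$. They regarded the factor as an
artifact of their construction and asked whether it can be improved. For normal
sequences, which are those of finite-state dimension $1$, compression by a
nondeterministic pushdown transducer was achieved in \cite{BCH15}. Carton and
Perifel \cite{CP24} achieved it deterministically over alphabets of at least
seven letters. The bound they prove tends to $5/6$ as the alphabet grows, and
their experiments suggest $3/4$.

In this paper we prove that the factor two is a general law. Lempel-Ziv and
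finite-state compression are always within a factor two of every lossless
pushdown transducer, whatever use it makes of $\lambda$-rules, endmarkers or
nondeterminism. The reason is that a pushdown computation can be cut into small
pieces, each of which reads only two factors of the input. The output of a piece
describes both factors, so describing them separately costs at most twice as
much.

Next we show that, apart from this law and the previously known inequalities,
there is no constraint. We characterize the possible values of six numbers: the
lower and upper ratios of a sequence for Lempel-Ziv, pushdown and finite-state
compression. The two separations of \cite{AMMP08} become extreme points of this
characterization, and the loss $1/m$ disappears from the second one.

We also settle the two questions left open in \cite{AMMP08}. Endmarkers do not
improve the pushdown ratio of any sequence, and this ratio coincides with the
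pushdown dimension of \cite{DN07}. The latter equality was known for machines
with boundedly many $\lambda$-rules per input symbol \cite{AMM17}.

Section~\ref{sec:prel} fixes notation. Section~\ref{sec:model} presents the
models and the result on endmarkers and dimension. Section~\ref{sec:two}
establishes the factor two, and Section~\ref{sec:exact} characterizes the
attainable ratios. We close with some questions. The longer proofs are given in
the appendix.

\section{Preliminaries}\label{sec:prel}

Fix an alphabet $\Sigma$ of size $\sigma\geq2$ that contains $0$ and $1$.
Logarithms are in base $\sigma$, and all outputs are written over $\Sigma$. The
empty word is $\lambda$ and the reverse of $x$ is $x^{-1}$. Positions start at
$0$, and $w[I]$ is the factor of $w$ on the interval $I$. For a compression
algorithm $T$ and $S\in\Sigma^\infty$, let
$$\rho_T(S)=\liminf_{n\to\infty}\frac{|T(S[0..n-1])|}{n},\qquad
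R_T(S)=\limsup_{n\to\infty}\frac{|T(S[0..n-1])|}{n}.$$

Our error terms are expressed with
$$E(n,p)=p\log(3n/p)\qquad(1\leq p\leq n).$$
This function increases with $p$, and $p=O(E(n,p))$. By concavity of the
logarithm, if at most $3p$ nonnegative numbers $m_i$ have sum $n$, then
\begin{equation}\label{eq:concave}
\sum_i\log(m_i+2)\leq 3p\log\Big(\frac{n}{3p}+2\Big)\leq 3E(n,p).
\end{equation}

The Lempel-Ziv algorithm (LZ) cuts a word $w$ of length $n$ into $P=P(w)$
phrases. Each phrase is the shortest nonempty prefix of the remaining input that
is not yet a phrase, except that the last one may be a repetition. Thus a phrase
without its last symbol is $\lambda$ or an earlier phrase. The $i$th phrase is
coded by a pointer of length $\lceil\log i\rceil$ and one symbol. Since all
phrases but the last are distinct, $P=O(n/\log n)$ \cite{ZL78}. Hence
$E(n,P)=O(n\log\log n/\log n)$, and
\begin{equation}\label{eq:LZ}
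|LZ(w)|=P\log P+O\Big(\frac{n\log\log n}{\log n}\Big)=P\log n+o(n).
\end{equation}
Our results hold for any coding of the pointers that satisfies (\ref{eq:LZ}),
such as a prefix-free code of length $\log i+O(\log\log i)$ for the integer $i$.

We write $K$ for prefix Kolmogorov complexity, with programs over $\Sigma$. We
use the following standard facts \cite{LV08}.
\begin{itemize}
\item $\sum_x\sigma^{-K(x)}\leq1$, and likewise for pairs (Kraft's inequality).
\item $K(x)\leq|x|+O(\log(|x|+2))$ for a word $x$, and $K(m)=O(\log(m+2))$ for
$m\in\mathbb N$.
\item If a fixed algorithm computes $y$ from the tuple $(x_1,\dots,x_k)$, then
$K(y)\leq\sum_iK(x_i)+O(k)$.
\end{itemize}

\section{Pushdown compressors}\label{sec:model}

We work with the model of \cite{AMMP08}.

\begin{definition}
A \emph{pushdown compressor} (PDC) is a tuple
$C=(Q,\Sigma,\Gamma,\delta,\nu,q_0,z_0)$, where $Q$ is a finite set of states,
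$\Gamma$ is a finite stack alphabet, and $(q_0,z_0)$ is the initial
configuration. A pair $(q,X)$ made of a state and a top stack symbol is a
\emph{head}. Each head has either a single \emph{$\lambda$-rule}
$\delta(q,\lambda,X)=(q',\lambda)$, which pops $X$ without reading, or one rule
$\delta(q,a,X)=(q',\alpha)$ for each input symbol $a$, which replaces $X$ by
$\alpha\in\Gamma^*$. The symbol $z_0$ always remains at the bottom. Each rule
$e$ outputs a word $\nu(e)\in\Sigma^*$. The output $C(w)$ is obtained by reading
$w$ and applying $\lambda$-rules whenever possible.

The compressor is \emph{information-lossless} (an ILPDC) if $C(w)$ and the final
state determine $w$. It is a \emph{finite-state compressor} (an ILFSC) if
moreover its stack is always $z_0$.
\end{definition}

There is no bound on the number of consecutive $\lambda$-rules. We write
$\rho_{PD}(S)$ and $R_{PD}(S)$ for the infima of $\rho_C(S)$ and $R_C(S)$ over
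all ILPDC, and $\rho_{FS}(S)$ and $R_{FS}(S)$ for the infima over all ILFSC. The
ratio $\rho_{FS}(S)$ equals the finite-state dimension $\dim_{FS}(S)$
\cite{DLLM04}, and it is $1$ if and only if $S$ is normal \cite{BHV05}.

Our lower bounds hold in a wider model.

\begin{definition}
An \emph{ILNPDC} is a nondeterministic pushdown transducer $C$, with accepting
states and arbitrary $\lambda$-rules, for which there is a constant $D$ such
that each word is the output of accepting runs on at most $D$ inputs. We write
$|C(w)|$ for the least output length of an accepting run on $w$, or $\infty$ if
there is none.
\end{definition}

Every ILPDC can be viewed as an ILNPDC with $D=|Q|$. The bounded-to-one
condition is the one used for finite automata by Kozachinskiy and Shen
\cite{KS21}.

\subsection{Endmarkers and pushdown dimension}\label{sub:end}

An ILPDC \emph{with endmarkers} reads $w\#$, where $\#\notin\Sigma$, and its
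output $C(w\#)$ together with its final state must determine $w$. It can
therefore postpone its output and produce it while emptying the stack. Such a
compressor is also an ILNPDC, since the end of the input can be guessed. Let
$\rho^\#_{PD}$ and $R^\#_{PD}$ be the ratios for this model.

\begin{definition}
A \emph{pushdown predictor} $G$ is a PDC in which $\nu$ is replaced by a
positive rational probability distribution $\beta_{q,X}$ on $\Sigma$ for each
head $(q,X)$. If $w[i]$ is read at the head $(q_i,X_i)$, we put
$\loss_G(w)=-\sum_i\log\beta_{q_i,X_i}(w[i])$. The \emph{pushdown dimension} of
$S$ is
$$\dim_{PD}(S)=\inf_G\ \liminf_{n\to\infty}\frac{\loss_G(S[0..n-1])}{n}.$$
\end{definition}

This is the dimension of \cite{DN07}; see Remark~\ref{rem:DN}. The next lemma
shows that postponed output can be paid for online.

\begin{lemma}\label{lem:pred}
For every ILPDC $C$ with endmarkers and every $\epsilon>0$ there is a pushdown
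predictor $G$ such that, for all $w$,
$$\loss_G(w)\leq(1+\epsilon)|C(w\#)|+3\epsilon|w|+O(1).$$
\end{lemma}

The converse is block coding, as in \cite{DLLM04,AMM17}.

\begin{lemma}\label{lem:code}
For every pushdown predictor $G$ and every $m\geq1$ there is an ILPDC $C$
without endmarkers such that $|C(w)|\leq\loss_G(w)+2|w|/m$ for all $w$.
\end{lemma}

\begin{theorem}\label{th:end}
For every $S\in\Sigma^\infty$,
$$\rho^\#_{PD}(S)=\rho_{PD}(S)=\dim_{PD}(S)\quad\text{and}\quad
R^\#_{PD}(S)=R_{PD}(S).$$
\end{theorem}

\begin{proof}
The two lemmas give $\rho_{PD}(S)\leq\dim_{PD}(S)\leq\rho^\#_{PD}(S)$. Since a
compressor may ignore the endmarker, $\rho^\#_{PD}(S)\leq\rho_{PD}(S)$. The same
argument applies to upper limits.
\end{proof}

\section{A stack gains at most a factor two}\label{sec:two}

In this section we bound the advantage of pushdown compressors on every input.
We first cut a pushdown computation into pieces that respect a given
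factorization of the input. We then take as factors the Lempel-Ziv phrases, or
blocks of a fixed length.

\subsection{A cutting lemma for lossless pushdown transducers}\label{sub:cut}

Two disjoint sets of positions \emph{cross} if there are $i<j<i'<j'$ with $i,i'$
in one of them and $j,j'$ in the other.

\begin{lemma}[Cutting lemma]\label{lem:cut}
Let $C$ be an ILNPDC. Let $w=x_1\cdots x_p$ have length $n$, where $p\geq1$, the
$x_i$ are nonempty, and $|C(w)|<\infty$. The positions of $w$ can be partitioned
into at most $3p$ pieces so that:
\begin{enumerate}
\item each piece is the union of two disjoint, possibly empty, intervals $I$ and
$I'$, each of which lies within a single factor $x_i$;
\item no two pieces cross;
\item summing over the pieces,
$$\sum K(w[I],w[I'])\leq|C(w)|+O(E(n,p)),$$
where the implied constant depends only on $C$.
\end{enumerate}
\end{lemma}

\begin{corollary}\label{cor:sum}
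Under the same hypotheses,
$$\sum_{i=1}^pK(x_i)\leq2|C(w)|+O(E(n,p)).$$
If $C$ is an ILFSC, the factor $2$ can be replaced by $1$.
\end{corollary}

\begin{proof}
Each $x_i$ is a concatenation of words $w[I]$ and $w[I']$. There are at most
$6p$ of these, each is used once, and each has complexity at most
$K(w[I],w[I'])+O(1)$. Hence $\sum_iK(x_i)\leq2\sum K(w[I],w[I'])+O(p)$, and the
first assertion follows.

The finite-state case is classical (compare \cite{ZL78,KS21}). Let $y_i$ be the
output produced while reading $x_i$. By losslessness, $x_i$ is the only word
that leads from the state before $x_i$ to the state after $x_i$ with output
$y_i$. Describing $x_i$ through $y_i$ if $|y_i|\leq|x_i|$, and literally
otherwise, gives $K(x_i)\leq|y_i|+O(\log(|x_i|+2))$. Now sum and use
(\ref{eq:concave}).
\end{proof}

\subsection{Lempel-Ziv is universal up to a factor two}

\begin{theorem}\label{th:word}
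For every ILNPDC $C$ and all words $w$, as $n=|w|\to\infty$,
$$|LZ(w)|\leq2|C(w)|+O\Big(\frac{n\log\log n}{\log n}\Big),$$
where the implied constant depends only on $C$.
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_P$ be the phrases of $w$. At most one is a repetition, so
$\sum_i\sigma^{-K(x_i)}\leq2$. By convexity, $\sum_iK(x_i)\geq P\log(P/2)$.
Corollary~\ref{cor:sum} now gives $P\log P\leq2|C(w)|+O(E(n,P))$, and we
conclude with (\ref{eq:LZ}).
\end{proof}

For infinite sequences, finite-state compressors already suffice.

\begin{theorem}\label{th:two}
For every $S\in\Sigma^\infty$ and every ILNPDC $C$,
$$\rho_{LZ}(S)\leq\rho_{FS}(S)\leq2\rho_C(S)\quad\text{and}\quad
R_{LZ}(S)\leq R_{FS}(S)\leq2R_C(S).$$
\end{theorem}

\begin{proof}
The left inequalities are due to Ziv and Lempel. They also follow from the
previous proof, with the finite-state case of Corollary~\ref{cor:sum}.

Let $F_m$ be the finite-state compressor that reads blocks of length $m$ and
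outputs a fixed shortest program for each complete block. It is lossless, since
programs form a prefix-free set and the state holds the unfinished block. For
$|w|=n\geq m$, apply Corollary~\ref{cor:sum} to the
$\lceil n/m\rceil\leq2n/m$ blocks of $w$. We obtain
$$|F_m(w)|\leq2|C(w)|+O\Big(\frac{n\log(3m)}{m}\Big),$$
with a constant independent of $m$. Divide by $n$, take lower or upper limits in
$n$, and let $m\to\infty$.
\end{proof}

With Theorem~\ref{th:end}, this answers the question of Doty and Nichols.

\begin{corollary}
Every sequence $S$ satisfies $\dim_{PD}(S)\geq\frac12\dim_{FS}(S)$.
\end{corollary}

\section{There is no other constraint on the ratios}\label{sec:exact}

By Theorem~\ref{th:two} and the trivial bounds $\rho_{PD}\leq\rho_{FS}\leq1$ and
$R_{PD}\leq R_{FS}\leq1$, the triples $(\rho_{LZ},\rho_{PD},\rho_{FS})$ and
$(R_{LZ},R_{PD},R_{FS})$ of any sequence belong to
$$\Delta=\{(a,b,f)\in[0,1]^3:\ a\leq f\ \text{ and }\ b\leq f\leq2b\}.$$
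This set is the pyramid with apex $(0,0,0)$ and base
$[0,1]\times[\frac12,1]\times\{1\}$. We design one type of word for each of its
five vertices and then mix the types. As in \cite{AMMP08,DN07}, repetition is
what helps Lempel-Ziv and reversal is what helps the stack.

\subsection{A sequence with five types of stages}\label{sub:stages}

We build a random sequence $S=S_1S_2\cdots$ from independent uniform symbols of
$\Sigma$, called \emph{sources}. Let $m_j$ be the largest power of $2$ not
exceeding $j$, and let $\pi_j=\lceil\sqrt j\,\rceil$. The \emph{stage} $S_j$
consists of two \emph{zones} of length $m_j$. A \emph{fresh} zone is made of
$m_j$ new sources. A \emph{periodic} zone is made of $\pi_j$ new sources,
repeated cyclically up to length $m_j$. The reverse of a fresh or periodic zone
is also called fresh or periodic. Each stage has one of the following types,
fixed in advance.
\begin{center}
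\begin{tabular}{c|l}
type & stage $S_j$\\ \hline
$(1,1,1)$ & $xy$, with $x$ and $y$ independent and fresh\\
$(1,\frac12,1)$ & $xx^{-1}$, with $x$ fresh\\
$(0,1,1)$ & $xy$, with $x$ and $y$ independent and periodic\\
$(0,\frac12,1)$ & $xx^{-1}$, with $x$ periodic\\
$(0,0,0)$ & $0^{m_j}0^{m_j}$
\end{tabular}
\end{center}
A position has the type of its stage. Let $w_n=S[0..n-1]$, and let
$(a(n),b(n),f(n))$ be the sum of the types of the first $n$ positions. Since
$j<|S_j|\leq2j$, the prefix $w_n$ meets $O(\sqrt n)$ stages, each of length
$O(\sqrt n)$. The next three lemmas hold for every choice of types.

\begin{lemma}\label{lem:LZ}
Almost surely, $|LZ(w_n)|=a(n)+o(n)$.
\end{lemma}

\begin{lemma}\label{lem:lower}
Almost surely, $|C(w_n)|\geq b(n)-o(n)$ for every ILNPDC $C$, and
$|F(w_n)|\geq f(n)-o(n)$ for every ILFSC $F$.
\end{lemma}

The sequences of \cite{AMMP08,DN07} announce the middle of $xx^{-1}$ by a flag
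that is forbidden inside $x$, and this keeps them from being normal. We use no
flags. Instead we apply the cancellation rule of Carton and Perifel \cite{CP24}
to long blocks.

\begin{lemma}\label{lem:upper}
For every power of two $k$ there are an ILPDC $C_k$, without $\lambda$-rules or
endmarkers, and an ILFSC $F_k$ such that
$$|C_k(w_n)|\leq b(n)+\frac{2n}k+o(n)\quad\text{and}\quad
|F_k(w_n)|\leq f(n)+\frac{2n}k+o(n).$$
\end{lemma}

\subsection{The attainable ratios}

We can now state the main result.

\begin{theorem}\label{th:main}
Let $T,T'\in\mathbb R^3$. There is a sequence $S\in\Sigma^\infty$ with
$$(\rho_{LZ}(S),\rho_{PD}(S),\rho_{FS}(S))=T\quad\text{and}\quad
(R_{LZ}(S),R_{PD}(S),R_{FS}(S))=T'$$
if and only if $T,T'\in\Delta$ and $T\leq T'$ in each coordinate. The statement
remains true if the pushdown ratios are defined with ILNPDC, or with ILPDC that
have no $\lambda$-rules.
\end{theorem}

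\begin{proof}
Necessity follows from Theorem~\ref{th:two}, as noted above. For sufficiency,
write $T=\sum_v\theta_vv$ and $T'=\sum_v\theta'_vv$ as convex combinations of
the five types $v$. Fix a subset of $\mathbb N$ of lower density $0$ and upper
density $1$, and let $c(n)$ count its elements below $n$. The targets
$$t_v(n)=\theta_v(n-c(n))+\theta'_vc(n)$$
are nondecreasing in $n$ and have sum $n$.

Let $N_v(n)$ count the positions of type $v$ below $n$. To a stage that begins
at position $n$, give a type $v$ with $N_v(n)\leq t_v(n)$. One exists because
$\sum_vN_v(n)=n$. Considering the last stage of type $v$ begun before $n$, we
get $N_v(n)\leq t_v(n)+O(\sqrt n)$ for all $v$ and $n$. As the two sums over $v$
agree, $|N_v(n)-t_v(n)|=O(\sqrt n)$. Therefore
$$\frac{(a(n),b(n),f(n))}{n}=T+\frac{c(n)}n\,(T'-T)+o(1).$$
Coordinate by coordinate, the lower limit is $T$ and the upper limit is $T'$. By
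Lemmas~\ref{lem:LZ}, \ref{lem:lower} and~\ref{lem:upper}, with $k\to\infty$, the
sequence $S$ almost surely has the required ratios in each of the three pushdown
models.
\end{proof}

The incomparability theorem of \cite{AMMP08} now takes its optimal form.

\begin{corollary}
Over every alphabet with at least two symbols, the following hold.
\begin{enumerate}
\item There is a normal sequence $S$ with $\rho_{LZ}(S)=1$ and
$R_{PD}(S)=\frac12$. No sequence has $\rho_{LZ}(S)=1$ and
$\rho_{PD}(S)<\frac12$.
\item There is a sequence $S$ with $R_{LZ}(S)=0$ and $\rho_C(S)\geq1$ for every
ILNPDC $C$.
\item A pair $(a,b)\in[0,1]^2$ equals $(\rho_{LZ}(S),\rho_{PD}(S))$ for some $S$
if and only if $a\leq2b$.
\item The pushdown dimensions of normal sequences form exactly the interval
$[\frac12,1]$.
\end{enumerate}
\end{corollary}

\begin{proof}
The restrictions come from Theorems~\ref{th:two} and~\ref{th:end}. For
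existence, apply Theorem~\ref{th:main} with $T=T'$ equal to $(1,\frac12,1)$,
$(0,1,1)$, $(a,b,\max(a,b))$ and $(1,b,1)$, respectively.
\end{proof}

In particular, the constant $2$ in Theorems~\ref{th:word} and~\ref{th:two}
cannot be lowered.

\section{Conclusion}

Lempel-Ziv is not universal for pushdown compressors, but it misses universality
by a factor of exactly two, while no bound holds in the opposite direction.
Pushdown compression also shares with finite-state compression its equivalence
with dimension and log-loss prediction.

Theorem~\ref{th:main} shows that three pushdown models have the same set of
attainable ratios. It does not say that they agree on each sequence. By
Theorem~\ref{th:two} they differ by a factor of at most two, and we leave open
how much of this factor nondeterminism or unbounded $\lambda$-rules can gain.
One may also measure prediction by the frequency of errors. For that measure,
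Cifuentes, Figueira, Bendersky and Moroni \cite{CFBM26} give a sequence on which
a stack lowers the error rate from $1/4$ to at most $1/8$. It would be
interesting to know the exact trade-off there.

\newpage
\appendix
\begin{center}{\bf\huge Technical Appendix}\end{center}

\section{Proofs of Section~\ref{sub:end}}

For Lemma~\ref{lem:pred} we give weights to the runs of $C$ and bet on each
symbol in proportion to the weight of the runs that continue with it. This is
the usual normalization of a weighted grammar or automaton (see for instance
\cite{AMP99}). Each stack cell carries a summary of the cells below it, as in
the predicting machines of \cite{HU79}. The exact summaries may take infinitely
many values, and the main point is to round them at a small cost per input
symbol.

\begin{proof}[Proof of Lemma~\ref{lem:pred}]
\emph{Weights.} Modify $C$ as follows. On reading $\#$ it moves to a separate
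copy of its states, where it applies the remaining $\lambda$-rules. When $C$
would stop, it enters a new state and pops the whole stack, including $z_0$,
with no output. Let $Q$ now denote the enlarged set of states. The
\emph{complete} runs, from $(q_0,z_0)$ to the empty stack, correspond
bijectively to the words $w\in\Sigma^*$, and their outputs are the words
$C(w\#)$.

A rule $e$ has weight $\omega(e)=\sigma^{-(1+\epsilon)|\nu(e)|}$, and the weight
of a run is the product of the weights of its rules. Each output comes from at
most $|Q|$ inputs, so the total weight of the complete runs is
$$Z=\sum_w\sigma^{-(1+\epsilon)|C(w\#)|}
\leq|Q|\sum_{j\geq0}\sigma^{-\epsilon j}<\infty.$$

A head is \emph{reachable} if it occurs in some run from $(q_0,z_0)$. For such a
head $(q,X)$, let $M_X(q,r)$ be the total weight of all runs from the
configuration $(q,X)$ to $(r,\lambda)$. This number is finite. Indeed, we can
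precede all these runs by one fixed run to a configuration $(q,X\gamma)$, and
follow them by one fixed run from $(r,\gamma)$ to the empty stack; this gives
distinct complete runs. For the other heads put $M_X(q,r)=0$.

For $\alpha=Y_1\cdots Y_k$, written top first, let $M_\alpha$ be the matrix
product $M_{Y_1}\cdots M_{Y_k}$, with $M_\lambda$ the identity. Let $\one$ be
the all-ones vector. Split each run at the times when the successive cells of
the stack are first uncovered. This shows that, for a reachable configuration
$(q,\gamma)$, the total weight of its runs to the empty stack is
$(M_\gamma\one)(q)$, which is therefore positive. It also shows that, for a
reachable head,
\begin{equation}\label{eq:rec}
M_X(q,r)=\sum_e\omega(e)M_{\alpha_e}(q_e,r),
\end{equation}
where $e$ ranges over the rules at $(q,X)$, and the rule $e$ enters the state
$q_e$ and replaces $X$ by $\alpha_e$.

\medskip
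\emph{Labels.} Choose $\eta>0$ with $\eta\sum_rM_X(q,r)\leq\epsilon$ for all $q$
and $X$. We run $C$ on $w\in\Sigma^*$, without the endmarker, and label each
stack cell with a vector in $[0,\infty)^Q$. The initial cell has label $\one$.
If the state is $q$ and the top cell is $X$ with label $\varphi$, the
\emph{potential} is
$$\Phi=(M_X\varphi)(q).$$
A $\lambda$-rule just pops the top cell. Before reading a symbol, we round
$\varphi$ to
$$\hat\varphi(r)=\begin{cases}
\eta\Phi\,\lceil\varphi(r)/(\eta\Phi)\rceil&\text{if }M_X(q,r)>0,\\
0&\text{otherwise.}\end{cases}$$
If the rule then replaces $X$ by $Y_1\cdots Y_k$, the cell $Y_i$ gets the label
$M_{Y_{i+1}\cdots Y_k}\hat\varphi$. The next claim shows in particular that
$\Phi>0$, so the rounding is well defined.

\begin{claim}\label{cl:inv}
Suppose the state is $q$ and the stack is $X_1\cdots X_h$, with labels
$\varphi_1,\dots,\varphi_h$. Put $\psi_i=M_{X_{i+1}}\varphi_{i+1}$ for $i<h$,
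and $\psi_h=\one$. Then $\varphi_i(r)\geq\psi_i(r)$ whenever
$M_{X_1\cdots X_i}(q,r)>0$. Consequently
$\Phi\geq(M_{X_1\cdots X_h}\one)(q)>0$.
\end{claim}

The second assertion follows by applying the first for $i=1,\dots,h$ in turn.
The first holds initially. Suppose it holds before a rule $e$ is applied. By
(\ref{eq:rec}), $M_{\alpha_e}(q_e,r)>0$ implies $M_{X_1}(q,r)>0$. Hence for the
cells $X_2,\dots,X_h$ the set of states $r$ to be checked can only shrink, while
$\varphi_i$ and $\psi_i$ do not change. For each new cell except the lowest, the
required inequality is an equality. For the lowest new cell, the states to be
checked satisfy $M_{X_1}(q,r)>0$, so that
$\hat\varphi(r)\geq\varphi_1(r)\geq\psi_1(r)$. This proves the claim.

\medskip
\emph{Bets.} If $e$ is the rule that reads $a\in\Sigma$ at the current head,
define
$$g(a)=\frac{\omega(e)\,(M_{\alpha_e}\hat\varphi)(q_e)}{(1+\epsilon)\Phi}.$$
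The choice of $\eta$ gives $(M_X\hat\varphi)(q)\leq(1+\epsilon)\Phi$. So
$\sum_ag(a)\leq1$, by (\ref{eq:rec}).

Let $\Phi'$ be the potential just after a rule $e$. Suppose first that $e$ reads
$a$. If $\alpha_e\neq\lambda$, then $\Phi'=(M_{\alpha_e}\hat\varphi)(q_e)$. If
$\alpha_e=\lambda$, then $M_X(q,q_e)>0$, and Claim~\ref{cl:inv} gives
$\Phi'=\psi_1(q_e)\leq\varphi(q_e)\leq\hat\varphi(q_e)$. In both cases
$$g(a)\geq\frac{\omega(e)\Phi'}{(1+\epsilon)\Phi}.$$
If $e$ is a $\lambda$-rule, it is the only rule at its head. Then
$\Phi=\omega(e)\varphi(q_e)$, and the claim gives $1\geq\omega(e)\Phi'/\Phi$.

Multiply these inequalities along the run on $w$. The initial potential is $Z$.
By Claim~\ref{cl:inv}, the final potential is at least the weight of the
remaining run on $\#$. Hence the product of the bets $g$ on the symbols of $w$
is at least
\begin{equation}\label{eq:prod}
(1+\epsilon)^{-|w|}\,\sigma^{-(1+\epsilon)|C(w\#)|}/Z.
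\end{equation}

\emph{Finiteness.} Let $\mu$ be the least positive entry of the matrices $M_X$.
If $M_X(q,r)>0$, then $\varphi(r)\leq\Phi/\mu$. So the entries of
$\hat\varphi/\Phi$ are multiples of $\eta$ in $[0,1/\mu+\eta]$, and the vectors
$M_{Y_{i+1}\cdots Y_k}\hat\varphi/\Phi$ range over a finite set. Multiplying
$\varphi$ by a positive constant changes neither these vectors nor $g$.
Therefore a pushdown machine that stores these vectors in place of the labels
has a finite stack alphabet, and its head determines $g$. It keeps the simulated
stack above its own bottom symbol. Its rules at heads that never occur are
arbitrary.

At each head choose a positive rational distribution $\beta\geq g/(1+\epsilon)$,
which is possible because $\sum_ag(a)/(1+\epsilon)<1$. By (\ref{eq:prod}), the
resulting predictor satisfies
$$\loss_G(w)\leq(1+\epsilon)|C(w\#)|+2|w|\log(1+\epsilon)+\log Z,$$
and $2\log(1+\epsilon)\leq3\epsilon$.
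\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:code}]
The compressor simulates $G$ and divides the input into blocks of length $m$.
Its state records the symbols of the current block and the heads at which they
were read. These data determine the arithmetic coding interval of the block:
start from $[0,1)$ and, for each symbol, divide the current interval in
proportion to the current bet and keep the part for that symbol. If the loss on
the block is $l$, the interval has length $\sigma^{-l}$. It thus contains a
$\sigma$-adic interval of length $\sigma^{-d}$, where
$d=\lceil l+\log2\rceil\leq l+2$. At the end of the block, the compressor
outputs the $d$ digits that name the first such interval. This gives the stated
bound.

From a given configuration of $G$, distinct blocks have disjoint intervals, so
their codewords are nonempty and form a prefix-free set. The complete blocks can
therefore be decoded one after another, and the unfinished block is in the final
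state.
\end{proof}

\begin{remark}\label{rem:DN}\rm
In \cite{DN07}, $\dim_{PD}(S)$ is the infimum of the $s$ for which the gale
$\sigma^{s|w|-\loss_G(w)}$ of some pushdown gambler $G$ is unbounded on the
prefixes of $S$. This is our formula, except that those gamblers may also have
zero bets, undefined rules, and $\lambda$-rules that push. None of these changes
the infimum. Zero bets are removed by mixing in a small multiple of the uniform
distribution. For a head $(q,X)$ with a $\lambda$-rule, follow the
$\lambda$-rules from the one-cell stack $X$. If this stack is emptied, use a
single popping rule instead. If a reading configuration $(q',Y\gamma)$ is
reached, give $(q,X)$ the bet and the rules of $(q',Y)$, with $\gamma$ appended
to the pushed words. Infinite loops and undefined rules are not met on a
sequence on which the gambler succeeds, so they can be replaced by arbitrary
reading rules.
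\end{remark}

\section{Proof of Lemma~\ref{lem:cut}}

We use a derivation tree with marked leaves, as in the proof of Ogden's lemma
\cite{Og68}.

\begin{proof}
\emph{A grammar for the runs.} Let $\overline\Sigma$ be a disjoint copy of
$\Sigma$. The \emph{transcript} of a run lists, rule by rule, the input read,
written in $\Sigma$, and the output produced, written in $\overline\Sigma$. For
a word $t$ over $\Sigma\cup\overline\Sigma$, let $\inp(t)$ and $\out(t)$ be its
two projections. A nondeterministic pushdown automaton recognizes the set $L$ of
nonempty transcripts of accepting runs of $C$. So $L$ has a grammar in Chomsky
normal form with no useless nonterminal \cite{HU79}. Let $A_0$ be its start
symbol. For each nonterminal $A$, fix terminal words $\gamma_A,\gamma'_A,\tau_A$
with
$$A_0\Rightarrow^*\gamma_AA\gamma'_A\quad\text{and}\quad A\Rightarrow^*\tau_A.$$
All these choices depend only on $C$.

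\medskip
\emph{The pieces.} Take $t\in L$ with $\inp(t)=w$ and $|\out(t)|=|C(w)|$. View a
derivation of $t$ as a binary tree whose nodes carry nonterminals and whose
leaves each produce one letter of $t$. Mark the $p$ leaves that produce the
first letters of $x_1,\dots,x_p$. A \emph{fork} is a node both of whose subtrees
contain a marked leaf; there are $p-1$ forks. A \emph{top} is the root or a
child of a fork; there are $2p-1$ tops.

From a top $s$, descend towards the marked leaves until a fork or a marked leaf
$s'$ is reached, possibly $s'=s$. The \emph{region} of $s$ is the set of leaves
in the subtree of $s$ but not in that of $s'$. It contains no marked leaf, and
it consists of one interval on each side of the subtree of $s'$. Between these
intervals lies either one marked leaf, or the adjacent subtrees of two tops. By
induction on this description, the $2p-1$ regions and the $p$ marked leaves
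partition the leaves into sets that do not cross.

The pieces are obtained by keeping only the input letters of these $3p-1$ sets.
This gives item 2. An interval of $w$ that contains the first letter of no $x_i$
lies within a single factor, and so does a single position. This gives item 1.

\medskip
\emph{Describing a piece.} A marked leaf gives a piece of complexity $O(1)$.
Consider the region of a top $s$, and let $A$ and $B$ be the nonterminals at $s$
and $s'$. Then $A\Rightarrow^*\alpha B\alpha'$, where $\alpha$ and $\alpha'$ are
the words on the two intervals of the region. Put $u=\inp(\alpha)$,
$v=\inp(\alpha')$ and $l=|\out(\alpha\alpha')|$. The word
$$t'=\gamma_A\,\alpha\,\tau_B\,\alpha'\,\gamma'_A$$
belongs to $L$, and $y=\out(t')$ has length $l+O(1)$.

Given $y$, we can enumerate the at most $D$ inputs on which $C$ can output $y$.
So $y$ and an index at most $D$ determine
$$\inp(t')=\inp(\gamma_A)\,u\,\inp(\tau_B)\,v\,\inp(\gamma'_A).$$
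From this word, $A$, $B$ and $|u|$, we recover $(u,v)$. Thus
$K(u,v)\leq l+O(\log(l+2)+\log(|u|+2))$. We use this description if
$l\leq|uv|$, and a literal description of $(u,v)$ otherwise. In both cases
$$K(u,v)\leq l+O(\log(|uv|+2)).$$
The numbers $l$ add up to $|C(w)|$, and the sizes of the pieces add up to $n$.
Item 3 now follows from (\ref{eq:concave}).
\end{proof}

\section{Proofs of Section~\ref{sub:stages}}

\begin{proof}[Proof of Lemma~\ref{lem:LZ}]
Let $P=P(w_n)$. By (\ref{eq:LZ}) it suffices to show that $P\log n=a(n)+o(n)$.
Note that $a(n)$ is the number of positions of $w_n$ in fresh zones.

\medskip
\emph{Upper bound.} Fix $0<\epsilon<1$ and disregard the last phrase, so that
the phrases are distinct. There are:
\begin{itemize}
\item $O(n^{1-\epsilon})$ phrases of length at most $(1-\epsilon)\log n$;
\item at most $n/\log^2n$ phrases longer than $\log^2n$;
\item $O(\sqrt n)$ phrases that meet more than one zone;
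\item $O(n^{3/4}\log^2n)$ phrases of length at most $\log^2n$ inside a periodic
or zero zone, because such a phrase is determined by its zone, its starting
position modulo $\pi_j=O(n^{1/4})$, and its length.
\end{itemize}
Every other phrase lies in a fresh zone and is longer than $(1-\epsilon)\log n$.
Hence $P\log n\leq a(n)/(1-\epsilon)+o(n)$, and $\epsilon$ is arbitrary.

\medskip
\emph{Lower bound.} For an integer $t\geq1$ let $h=t+\lceil\sqrt t\,\rceil$. The
\emph{window} at $i$ is $S[i..i+h-1]$. Consider a position $i<\sigma^t$ whose
window lies within a fresh zone. Call it \emph{old} if its window equals the
window at some $i'<i$, and \emph{new} otherwise.

The window at $i$ copies $h$ distinct sources. If the window at $i'$ copies none
of them, the two are equal with probability $\sigma^{-h}$. Each of these sources
is copied at most twice in $S$, so at most $2h^2$ values of $i'$ remain. For such
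an $i'$, consider the equations $S[i+r]=S[i'+r]$ for $0\leq r<h$. The two sides
are the same source only when $i+r$ and $i'+r$ are mirror positions in the stage
of $i$, which happens for at most one $r$. View the other equations as edges of
a graph whose vertices are the sources and the constant $0$. These edges cover
at least $h-1$ vertices, so they include a forest with at least $(h-1)/2$ edges.
The equations of a forest with $d$ edges all hold with probability
$\sigma^{-d}$. Therefore
$$\Pr[i\text{ is old}]\leq\sigma^{t-h}+2h^2\sigma^{-(h-1)/2}
=O(\sigma^{-\sqrt t}).$$
By Markov's inequality, there are more than $\sigma^t/t$ old positions with
probability $O(t\sigma^{-\sqrt t})$. This is summable in $t$, so almost surely
it happens only finitely often.

Now let $\sigma^{t-1}<n\leq\sigma^t$, with $t$ large. The number of new
positions below $n$ is at least
$$a(n)-O(h\sqrt n)-\sigma^t/t=a(n)-o(n).$$
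A window that lies inside a phrase and avoids its last symbol has already
occurred in an earlier phrase. So only the last $h$ positions of a phrase can be
new, and $Ph\geq a(n)-o(n)$. Since $h=(1+o(1))\log n$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lower}]
For intervals $I,I'\subseteq[0,n)$, let $d(I,I')$ be the number of distinct
sources copied in $I\cup I'$. The pair $(S[I],S[I'])$ takes each value with
probability at most $\sigma^{-d(I,I')}$. By Kraft's inequality, at most
$\sigma^s$ pairs have complexity below $s$. Hence the inequality
\begin{equation}\label{eq:rand}
K(S[I],S[I'])\geq d(I,I')-6\log n
\end{equation}
fails with probability at most $n^{-6}$. There are $O(n^4)$ pairs of intervals.
By the Borel--Cantelli lemma, almost surely (\ref{eq:rand}) holds for all of
them once $n$ is large. Fix such an $S$; the choice does not depend on any
compressor.

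Let $C$ be an ILNPDC, and assume $|C(w_n)|<\infty$, as otherwise there is
nothing to prove. Cut $w_n$ at all zone boundaries and at all multiples of
$\ell=\lceil n^{1/8}\rceil$. This gives $p=O(n^{7/8})$ factors.
Lemma~\ref{lem:cut} yields at most $3p$ pieces, each with at most $2\ell$
positions. Call a piece \emph{bad} if it contains two positions of the same zone
that copy the same source, and \emph{good} otherwise.

\begin{claim}\label{cl:bad}
A partition of the positions of $w_n$ into pieces that do not cross has
$O(n^{3/4})$ bad pieces.
\end{claim}

To see this, choose in each bad piece two such positions $i<i'$. They lie in a
periodic zone of some stage $j$, and $\pi_j$ divides $i'-i$. Fix the zone. Since
the pieces are disjoint and do not cross, any two of the chosen intervals
$[i,i')$ in this zone are disjoint or strictly nested. Replace each interval by
the set of multiples of $\pi_j$ in it, which has exactly $(i'-i)/\pi_j\geq1$
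elements. Strictly nested intervals have different lengths. So the sets obtained
are nonempty, distinct, and pairwise disjoint or nested. Such a family of
subsets of an $N$-element set has at most $2N$ members, and here
$N\leq m_j/\pi_j+1\leq\sqrt j+1$. Summing over the zones of the $O(\sqrt n)$
stages proves the claim.

\medskip
The bad pieces thus cover $O(\ell n^{3/4})=O(n^{7/8})$ positions. In a good
piece, a source from a stage $xy$ is copied at most once, and a source from a
stage $xx^{-1}$ at most twice. So for a good piece, $d(I,I')$ is at least the
sum of the second coordinates of the types of its positions. By
Lemma~\ref{lem:cut} and (\ref{eq:rand}),
$$|C(w_n)|\geq\sum d(I,I')-O(p\log n)\geq b(n)-O(n^{7/8}\log n).$$

For an ILFSC $F$, take as pieces the $p$ factors themselves, with
$I'=\emptyset$. Claim~\ref{cl:bad} still applies. Each piece now lies in one
zone, so a good piece copies each source at most once. Thus $d(I,\emptyset)$ is
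the sum of the third coordinates of the types of its positions. The finite-state
case of Corollary~\ref{cor:sum} and (\ref{eq:rand}) give
$|F(w_n)|\geq f(n)-O(n^{7/8}\log n)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
The compressor $C_k$ copies the first $|S_1\cdots S_{k-1}|$ symbols, counting
them in its states. It then reads blocks of length $k$, and keeps the unfinished
block in its state. Since $k$ divides $m_j$ for $j\geq k$, every later zone
consists of whole blocks. The stack symbols are $z_0$ and the blocks other than
$0^k$. On completing a block $u$, the compressor acts as follows:
\begin{itemize}
\item if $u=0^k$, it outputs $00$ and leaves the stack unchanged;
\item if the top of the stack is $u^{-1}$, it pops it and outputs $01$;
\item otherwise it pushes $u$ and outputs $1u$.
\end{itemize}
These codewords form a prefix-free set, and a decoder can maintain the same
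stack. So $C_k$ is information-lossless.

By construction, no block ever lies directly on its reverse in the stack. From
any stack with this property, reading $u$ and then $u^{-1}$ restores the stack.
This is clear for $u=0^k$. If $u$ is pushed, then $u^{-1}$ pops it. If $u$ pops
$u^{-1}$, the uncovered symbol is not $u$, so $u^{-1}$ is pushed back. By
induction from the middle outwards, a whole stage $xx^{-1}$ restores the stack.
It therefore has as many pushes as pops, and at most half of its blocks are
pushed.

A block costs at most $k+2$ output symbols if it is pushed, and $2$ otherwise.
Hence, for $j\geq k$, a stage $S_j$ of type $(a,b,f)$ costs at most
$(b+2/k)|S_j|$. The first $k-1$ stages and the last, unfinished stage of $w_n$
cost $O(\sqrt n)$ for fixed $k$. This proves the bound for $C_k$.

The compressor $F_k$ is the same without the stack. It outputs $00$ on the block
$0^k$, and $1u$ on any other block $u$. For $j\geq k$, a stage $S_j$ of type
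$(a,b,f)$ then costs at most $(f+2/k)|S_j|$, which proves the bound for $F_k$.
\end{proof}

\end{document}
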